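\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}

\begin{document}

\title[Ill-posedness of the cubic half-wave equation]
{A short proof of ill-posedness for the cubic nonlinear half-wave equation
on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the ill-posedness theorem of Choffrut
and Pocovnicu for the cubic nonlinear half-wave equation (NHW) on $\R$.
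We derive (i) the failure of local uniform continuity in $H^s(\R)$,
$0\le s<\frac12$, (ii) the failure of smoothness in $L^2(\R)$, and
(iii) norm inflation in $H^s(\R)$, $s<0$, from the explicit solutions of the ODE
$i\pa_tv=\pm|v|^2v$. The only approximation result needed is one lemma, proved by
dominated convergence and Gronwall's inequality. The argument also covers the
defocusing equation in $L^2(\R)$, where uniform continuity had been left open.
Lastly, we recover norm inflation for the cubic fractional NLS.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the cubic nonlinear half-wave equation (NHW):
\begin{equation}\label{HW}
\begin{cases}
i\pa_tu-|D|u=\mu|u|^2u\\
u(0)=u_0,
\end{cases}
\qquad (t,x)\in\R\times\R,
\end{equation}
where $D=-i\pa_x$, and $\mu=1$ (defocusing) or $\mu=-1$ (focusing).
Choffrut and Pocovnicu \cite{CP} showed that \eqref{HW} is ill-posed in
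$H^s(\R)$ for all $s<\frac12$, in a sense that depends on $s$. Their theorem
has four parts, each proved by a different method. Our purpose is to obtain
all four from one elementary lemma.

\subsection{The Cauchy problem for smooth data}

Let $\mathcal S$ be the Schwartz class and $H^\infty=\bigcap_{n\ge0}H^n(\R)$.
Each $u_0\in H^\infty$ generates a unique maximal solution of \eqref{HW}, which
is continuous in time with values in $H^\infty$ and has constant $L^2$-norm.
We write $\Phi_\mu:u_0\mapsto u$ and $\Phi_\mu(t):u_0\mapsto u(t)$ for the
solution maps on $\mathcal S$. The following standard fact is the only result
that we quote. It serves only to continue to all times solutions that we have
already constructed.

\begin{proposition}[{\cite{GG,Poc}, \cite[Appendix D]{KLR}}, Global existence]
\label{PROP:GWP}
There is $r_0>0$ with the following property. Let $u_0\in H^\infty$, and suppose
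that either $\mu=1$, or $\mu=-1$ and $\|u_0\|_{L^2}<2r_0$. Then the solution of
\eqref{HW} belongs to $C(\R;H^\infty)$.
\end{proposition}

\subsection{Ill-posedness of NHW}

The parts below are numbered as in \cite[Theorem 1.3]{CP}.

\begin{theorem}[Ill-posedness of NHW]\label{THM:main}
Let $\mu\in\{-1,1\}$.

\smallskip\noindent
{\rm (i) (Failure of local uniform continuity, $0<s<\frac12$).}
Let $0<s<\frac12$. For every $\eps>0$, there are global solutions
$u_1^\eps,u_2^\eps$ of \eqref{HW}, with data in $\mathcal S$, such that
\[
\|u_j^\eps(0)\|_{H^s}<2r_0,\qquad
\|u_1^\eps(0)-u_2^\eps(0)\|_{H^s}<\eps,\qquad
\|u_1^\eps(\eps)-u_2^\eps(\eps)\|_{H^s}>r_0.
\]
Thus $\liminf_{\eps\to0}\|u_1^\eps-u_2^\eps\|_{L^\infty([0,T];H^s)}\ge r_0$ for
every $T>0$, and $\Phi_\mu$ is not uniformly continuous on bounded subsets of
$H^s(\R)$.

\smallskip\noindent
{\rm (ii) (Failure of local uniform continuity, $s=0$).}
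Part {\rm (i)} remains true for $s=0$, for both signs of $\mu$.

\smallskip\noindent
{\rm (iii) (Failure of smoothness, $s=0$).}
For every $t>0$, the map $\Phi_\mu(t)$ is not $C^1$ at the origin of $L^2(\R)$.
In particular, it is not $C^3$.

\smallskip\noindent
{\rm (iv) (Norm inflation, $s<0$).}
Let $s<0$. For every $\eps>0$, there are $0<t_\eps<\eps$ and a solution
$u^\eps\in C([0,t_\eps];H^\infty)$ of \eqref{HW}, with data in $\mathcal S$,
such that
\begin{equation}\label{NI}
\|u^\eps(0)\|_{H^s}<\eps\qquad\text{and}\qquad
\|u^\eps(t_\eps)\|_{H^s}>\eps^{-1}.
\end{equation}
This solution is global if $\mu=1$. For both signs, $\Phi_\mu$ is discontinuous
at the origin of $H^s(\R)$.
\end{theorem}

In \cite{CP}, part (ii) is proved for $\mu=-1$, and part (iii) for
$C^3$-smoothness and $t\le1$. The case $\mu=1$ of (ii) is posed there as an open
question \cite[Remark 3.4]{CP}. We have not found an answer in later work.

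\begin{remark}\label{REM:life}
Part (iv) is stated in \cite{CP} with $u^\eps\in C(\R;H^\infty)$ for both signs.
The proof there \cite[Lemma 5.3 and Proposition 5.7]{CP}, however, constructs
$u^\eps$ only on a short interval containing $[0,t_\eps]$. Since \eqref{NI}
forces $\|u^\eps\|_{L^2}>\eps^{-1}$, Proposition \ref{PROP:GWP} does not apply
when $\mu=-1$. We do not prove global existence in this case either. Thus, for
$\mu=-1$, part (iv) is the statement proved in \cite{CP}, and it is norm
inflation as defined in \cite{Ki}.
\end{remark}

\subsection{Norm inflation for fractional NLS}

With a few more lines, we recover the range of \cite[Theorem 1.5]{CP} for
\begin{equation}\label{FNLS}
i\pa_tu-|D|^\beta u=\mu|u|^2u,\qquad\beta>0,
\end{equation}
whose scaling critical regularity is $s_{\rm crit}=\frac{1-\beta}2$.

\begin{theorem}[Norm inflation for fractional NLS]\label{THM:frac}
Let $\mu\in\{-1,1\}$, and assume one of the following:
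\[
{\rm (a)}\ \ s<\min(0,s_{\rm crit});\qquad
{\rm (b)}\ \ \beta=2,\ s=-\tfrac12;\qquad
{\rm (c)}\ \ \beta>2,\ s<\tfrac{1-2\beta}6.
\]
Then, for every $\eps>0$, there are $0<t_\eps<\eps$ and a solution
$u^\eps\in C([0,t_\eps];H^\infty)$ of \eqref{FNLS} satisfying \eqref{NI}.
\end{theorem}

For $\beta>1$, these solutions are global, because mass and energy control the
$H^{\beta/2}$-norm and hence the $L^\infty$-norm. For $\beta<1$, they are
constructed only locally in time, as in \cite{CP}.

\subsection{Comments on the proofs and earlier work}

The proof of part (i) in \cite{CP} follows the work of Georgiev, Tzvetkov, and
Visciglia \cite{GTV} on the torus. It combines the traveling waves of the cubic
Szeg\H{o} equation with the long-time approximation theorem of \cite{Poc}.
Part (ii) relies on the fine estimates of \cite{GLPR} for traveling waves of the
focusing NHW. Part (iii) is a computation of the third derivative of the flow,
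and part (iv) estimates the whole Picard series in a modulation space. None of
these ingredients is used here.

Instead, we compare NHW with the ODE $i\pa_tv=\mu|v|^2v$, a method due to Christ,
Colliander, and Tao \cite{CCT1,CCT2}. It is explained in \cite[Remark 3.4]{CP}
that their small dispersion argument breaks down in $L^2(\R)$, since scaling
preserves the norm and NHW has no Galilean symmetry. Our main observation is
that the dispersion need not be small. In the frame moving with unit speed, the
linear part of NHW has the symbol $|\xi|-\xi$, which vanishes for $\xi\ge0$.
For a wave packet of large positive frequency, the symbol seen by the envelope
therefore tends to zero \emph{pointwise}, and this suffices for convergence to
the ODE. For packets of frequency $k$ and width $k^{-2s}$, the $H^s$-distance
between two solutions of NHW then converges to the $L^2$-distance between two
solutions of the ODE. Parts (i)--(iii) follow at once.

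Several ingredients are borrowed. The separation of two solutions through their
nonlinear phases appears in \cite{BGT,CCT1,CCT2}. Approximate Galilean boosts were
used for fractional NLS with $\beta\ne1$ in \cite{CHKL,HS}. Lemma \ref{LEM:ODE}
is a simple instance of the Trotter--Kato principle, and replaces the
quantitative small dispersion estimates of \cite{CCT2,OW}.

For part (iv), the closest work is that of Oh and Wang \cite{OW}. They prove norm
inflation for fractional NLS on the torus by the ODE method, and point out that
their proof adapts to $\R$. Our proof of (iv) is a streamlined version of that
approach, in which the ODE datum is fixed before the dispersion is sent to zero.
See also \cite{Dinh} for the ODE method applied to half-wave equations. The
creation of low frequencies from data at frequencies $N$ and $2N$ is taken from
\cite{Ki,CP,OW}, and goes back in spirit to \cite{BT,IO}; see also
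\cite{CDS,Oh}. The proof of Theorem \ref{THM:frac} (b), (c) uses the first
nonlinear iterate, as in those works.

\smallskip
{\it Organization of the paper.}
Section \ref{SEC:ODE} contains the approximation lemma. We prove parts (i)--(iii)
of Theorem \ref{THM:main} in Section \ref{SEC:UC}, part (iv) in
Section \ref{SEC:NI}, and Theorem \ref{THM:frac} in Section \ref{SEC:frac}.

\section{Approximation by the dispersionless equation}\label{SEC:ODE}

We set $\ft f(\xi)=\int e^{-ix\xi}f(x)\,dx$, $\jb\xi=(1+\xi^2)^{1/2}$, and
$\|f\|_{H^s}^2=\frac1{2\pi}\int\jb\xi^{2s}|\ft f|^2d\xi$. The $\dot H^s$-norm has
$|\xi|$ in place of $\jb\xi$. Let $F(v)=\mu|v|^2v$. Given a continuous function
$m:\R\to\R$, consider
\begin{equation}\label{Eqm}
i\pa_tv-m(D)v=F(v),\qquad v(0)=f\in\mathcal S,
\end{equation}
in its Duhamel form. The group $e^{-itm(D)}$ is unitary on every Sobolev space,
and $F$ is Lipschitz on bounded subsets of the algebra $H^1(\R)$. By the
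contraction principle, \eqref{Eqm} has a unique maximal $H^1$-solution, which
continues as long as its $H^1$-norm stays bounded. This solution is continuous
with values in $H^\infty$, since $\|F(v)\|_{H^n}\les_n\|v\|_{H^1}^2\|v\|_{H^n}$
for $n\ge1$. For $m=0$, it is given by
\[
S(t)f:=f\,e^{-i\mu t|f|^2}.
\]

\begin{lemma}[Vanishing symbols]\label{LEM:ODE}
Let $f\in\mathcal S$ and $T>0$, and suppose that the continuous functions
$m_k:\R\to\R$ tend to $0$ pointwise as $k\to\infty$. Then, for large $k$, the
solution $v_k$ of \eqref{Eqm} with $m=m_k$ exists on $[0,T]$, and
\[
\sup_{0\le t\le T}\|v_k(t)-S(t)f\|_{H^1}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Write $V(t)=S(t)f$ and $U_k(t)=e^{-itm_k(D)}$. Subtracting the two Duhamel
formulas gives
\begin{align*}
v_k(t)-V(t)&=(U_k(t)-1)f-i\int_0^t\big(U_k(t-\tau)-1\big)F(V(\tau))\,d\tau\\
&\quad-i\int_0^tU_k(t-\tau)\big[F(v_k(\tau))-F(V(\tau))\big]\,d\tau.
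\end{align*}
For $0\le t\le T$, we have $|e^{-itm_k}-1|\le b_k:=\min(2,T|m_k|)$. Hence the
first two terms on the right are together bounded in $H^1$ by
\[
\eta_k:=\|b_k(D)f\|_{H^1}+\int_0^T\|b_k(D)F(V(\tau))\|_{H^1}\,d\tau.
\]
By dominated convergence, first in $\xi$ and then in $\tau$, we have
$\eta_k\to0$.

Let $L$ be a Lipschitz constant for $F$ on the $H^1$-ball of radius
$1+\sup_{[0,T]}\|V\|_{H^1}$. As long as $t\le T$ and $\|v_k-V\|_{H^1}\le1$ on
$[0,t]$, Gronwall's inequality yields $\|v_k(t)-V(t)\|_{H^1}\le\eta_ke^{LT}$.
Once $\eta_ke^{LT}<1$, a continuity argument shows that $v_k$ exists and obeys
this bound on all of $[0,T]$.
\end{proof}

\section{Failure of uniform continuity and of smoothness in $H^s(\R)$,
$0\le s<\frac12$}\label{SEC:UC}

In this section, we deduce Theorem \ref{THM:main} (i)--(iii) from the following
statement.

\begin{proposition}[Separation of nearby solutions]\label{PROP:UC}
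Let $0\le s<\frac12$, $0<r\le r_0$, and $T,\eps>0$. There are global solutions
$u_1,u_2$ of \eqref{HW}, with data in $C_c^\infty(\R)$, such that
\[
\|u_j(0)\|_{H^s}<2r,\qquad\|u_1(0)-u_2(0)\|_{H^s}<\eps,\qquad
\|u_1(T)-u_2(T)\|_{H^s}>r.
\]
\end{proposition}

\begin{proof}
{\it Step 1: the ODE in $L^2$.}
Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$ and $\|\chi\|_{L^2}<2$.
For $A_1>0$, set
\[
A_2=\sqrt{A_1^2+\pi/T},\qquad\ell=r^2/A_2^2,\qquad f_j(x)=A_j\,\chi(x/\ell).
\]
Then $\|f_j\|_{L^2}<2r$ and $\|f_1-f_2\|_{L^2}<2r(1-A_1/A_2)$. On $[0,\ell]$,
the phases of $S(T)f_1$ and $S(T)f_2$ differ by $\pi$, so that
$|S(T)f_1-S(T)f_2|=A_1+A_2>r\ell^{-1/2}$ there. Fixing $A_1$ large, we obtain
\begin{equation}\label{ODEsep}
\|f_j\|_{L^2}<2r,\qquad\|f_1-f_2\|_{L^2}<\eps,\qquad
\|S(T)f_1-S(T)f_2\|_{L^2}>r.
\end{equation}

\smallskip\noindent
{\it Step 2: wave packets.}
For $k\ge1$, let $W_kg(x)=e^{ikx}g(k^{2s}x)$. Since
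$\ft{W_kg}(k+k^{2s}\xi)=k^{-2s}\ft g(\xi)$, we have
\[
\|W_kg\|_{H^s}^2=\frac1{2\pi}\int
\bigg(\frac{\jb{k+k^{2s}\xi}}{k}\bigg)^{2s}|\ft g(\xi)|^2\,d\xi.
\]
As $0\le2s<1$, the weight is at most $2+|\xi|$ and tends to $1$ pointwise. Thus
$\|W_kg\|_{H^s}\le2\|g\|_{H^1}$ and $\|W_kg\|_{H^s}\to\|g\|_{L^2}$ for
$g\in H^1$. It follows that
\begin{equation}\label{norms}
g_k\to g\ \text{ in }H^1\qquad\Longrightarrow\qquad
\|W_kg_k\|_{H^s}\to\|g\|_{L^2}.
\end{equation}

Now let $u(t)=e^{-itD}W_kv(t)$, that is,
$u(t,x)=e^{ik(x-t)}v\big(t,k^{2s}(x-t)\big)$. Using $DW_k=W_k(k+k^{2s}D)$, we find
\[
i\pa_tu-|D|u-F(u)=e^{-itD}W_k\big[i\pa_tv-m_k(D)v-F(v)\big],
\]
where
\[
m_k(\xi)=|k+k^{2s}\xi|-(k+k^{2s}\xi).
\]
This symbol vanishes for $\xi\ge-k^{1-2s}$, and so $m_k\to0$ pointwise.

\smallskip\noindent
{\it Step 3: conclusion.}
Let $v_{j,k}$ solve \eqref{Eqm} with symbol $m_k$ and datum $f_j$. By
Lemma \ref{LEM:ODE}, it exists on $[0,T]$ for large $k$, and
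$v_{j,k}(T)\to S(T)f_j$ in $H^1$. By Step 2,
$u_{j,k}(t)=e^{-itD}W_kv_{j,k}(t)$ solves \eqref{HW} with datum
$W_kf_j\in C_c^\infty(\R)$. Since $e^{-itD}$ is an isometry of $H^s$,
\eqref{norms} shows that the three quantities
\[
\|u_{j,k}(0)\|_{H^s},\qquad\|u_{1,k}(0)-u_{2,k}(0)\|_{H^s},\qquad
\|u_{1,k}(T)-u_{2,k}(T)\|_{H^s}
\]
converge to the three norms in \eqref{ODEsep}. The required inequalities
therefore hold for large $k$. Finally,
$\|u_{j,k}(0)\|_{L^2}\le\|u_{j,k}(0)\|_{H^s}<2r_0$, so both solutions are global
by Proposition \ref{PROP:GWP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main} {\rm (i)--(iii)}]
Parts (i) and (ii) are the case $r=r_0$, $T=\eps$ of Proposition \ref{PROP:UC}.

For (iii), suppose that $\Phi_\mu(t)$ extends to a map that is (real)
differentiable near the origin of $L^2(\R)$, with derivative continuous at the
origin. It is then Lipschitz, with some constant $L>0$, on a ball
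$\{\|u_0\|_{L^2}<2r\}$ with $0<r\le r_0$. This contradicts
Proposition \ref{PROP:UC} with $s=0$, $T=t$, and $\eps=r/L$.
\end{proof}

\section{Norm inflation for NHW in $H^s(\R)$, $s<0$}\label{SEC:NI}

Again we begin with the ODE. Fix a nonzero function $a\in\mathcal S$ with $a\ge0$
and $\operatorname{supp}\ft a\subset[-1,1]$; for instance, take $a=|b|^2$ with
$\ft b\in C_c^\infty((-\frac12,\frac12))$. For $N\ge5$, set
\begin{equation}\label{fN}
\phi_N=a\,(e^{iNx}+e^{2iNx}),\qquad\text{so that}\quad
|\phi_N|^2\phi_N=a^3\,(1+3e^{iNx}+3e^{2iNx}+e^{3iNx}).
\end{equation}
Since $\ft{a^j}$ is supported in $[-j,j]$, we have
\begin{equation}\label{means}
\int\phi_Na\,dx=0,\qquad\int|\phi_N|^2\phi_Na\,dx=\int a^4dx,\qquad
\int|\phi_N|^2\phi_N\,dx=\int a^3dx.
\end{equation}

\begin{lemma}[Norm inflation for the ODE]\label{LEM:NI}
Let $s<0$ and $\eps>0$. There are $f\in\mathcal S$ and $T>0$ such that
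$\|f\|_{\dot H^s}<\eps$ and $\|S(T)f\|_{H^s}>\eps^{-1}$.
\end{lemma}

\begin{proof}
Using \eqref{means}, $|\phi_N|\le2a$, and
$|e^{-i\theta}-1+i\theta|\le\frac12\theta^2$, we obtain for $t>0$ that
\[
\|a\|_{H^{-s}}\|S(t)\phi_N\|_{H^s}\ge\Big|\int a\,S(t)\phi_N\,dx\Big|
\ge t\int a^4dx-16t^2\int a^6dx.
\]
Fix $t>0$ for which the right-hand side is positive. Then
$\|S(t)\phi_N\|_{H^s}\ge c_0>0$ for all $N\ge5$, whereas
$\|\phi_N\|_{\dot H^s}\le2(N-1)^s\|a\|_{L^2}\to0$. Choose $K>(c_0\eps)^{-1}$, and
then $N$ so large that $K\|\phi_N\|_{\dot H^s}<\eps$. Since
$S(t/K^2)(K\phi_N)=KS(t)\phi_N$, we may take $f=K\phi_N$ and $T=t/K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main} {\rm (iv)}]
Take $f$ and $T$ from Lemma \ref{LEM:NI}. For $k\ge1$, let $v_k$ solve
\eqref{Eqm} with datum $f$ and symbol $m_k(\xi)=k^{2s}|\xi|$, which tends to $0$
pointwise. Then
\begin{equation}\label{scale}
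u_k(t,x)=k^{\frac12-s}\,v_k(k^{1-2s}t,kx)
\end{equation}
solves \eqref{HW}. A change of variables gives
\[
\|k^{\frac12-s}g(k\,\cdot)\|_{H^s}^2
=\frac1{2\pi}\int(k^{-2}+\xi^2)^s|\ft g(\xi)|^2\,d\xi,
\]
which lies between $\|g\|_{H^s}^2$ and $\|g\|_{\dot H^s}^2$ because $s<0$. Hence
$\|u_k(0)\|_{H^s}\le\|f\|_{\dot H^s}<\eps$. By Lemma \ref{LEM:ODE}, for large $k$
the solution $u_k$ exists up to the time $t_k=k^{2s-1}T$, and
\[
\|u_k(t_k)\|_{H^s}\ge\|v_k(T)\|_{H^s}\longrightarrow\|S(T)f\|_{H^s}>\eps^{-1}.
\]
As $t_k\to0$, any sufficiently large $k$ gives \eqref{NI} with
$t_\eps=t_k<\eps$. If $\mu=1$, the solution is global by
Proposition \ref{PROP:GWP}. Letting $\eps\to0$ in \eqref{NI} shows, for both
signs, that $\Phi_\mu$ is discontinuous at the origin.
\end{proof}

The proof of Theorem \ref{THM:main} is complete.

\section{Norm inflation for fractional NLS}\label{SEC:frac}

\begin{proof}[Proof of Theorem \ref{THM:frac}]
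{\it Case {\rm (a)}.}
The function \eqref{scale} solves \eqref{FNLS} if we take
$m_k(\xi)=k^{\beta-1+2s}|\xi|^\beta$. This symbol tends to $0$ pointwise when
$s<s_{\rm crit}$, and the preceding proof applies unchanged.

\smallskip\noindent
{\it Cases {\rm (b)} and {\rm (c)}.}
Let $\phi=\phi_5$ be as in \eqref{fN}, and let $U(t)=e^{-it|D|^\beta}$. For small
$\kappa>0$, the contraction principle gives a solution $w$ of \eqref{FNLS} on
$[0,1]$ with $w(0)=\kappa\phi$, such that
\[
\|w(t)\|_{H^1}\les\kappa,\qquad\|w(t)-\kappa U(t)\phi\|_{H^1}\les\kappa^3.
\]
Since $H^1\subset L^3$, H\"older's inequality yields
$\|F(w(t))-\kappa^3F(U(t)\phi)\|_{L^1}\les\kappa^5$. For $|\xi|\le1$, we have
$\ft\phi(\xi)=0$, and so Duhamel's formula gives
\[
e^{it|\xi|^\beta}\ft w(t,\xi)=-i\kappa^3\int_0^tG(\tau,\xi)\,d\tau+O(\kappa^5),
\qquad G(\tau,\xi):=e^{i\tau|\xi|^\beta}\,\ft{F(U(\tau)\phi)}(\xi).
\]
The function $G$ is continuous, and $G(0,0)=\mu\int a^3dx\ne0$ by \eqref{means}.
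Hence there is $c\in(0,1)$ such that $|\ft w(c,\xi)|\ges\kappa^3$ for
$|\xi|\le c$ and all small $\kappa$.

The rescaled function $u(t,x)=k^{\beta/2}w(k^\beta t,kx)$ also solves
\eqref{FNLS}, and
\[
\|u(0)\|_{H^s}\le\kappa\,k^{s-s_{\rm crit}}\|\phi\|_{\dot H^s},\qquad
\|u(ck^{-\beta})\|_{H^s}\ges\kappa^3k^{\frac{\beta-2}2}
\bigg(\int_{|\xi|\le ck}\jb\xi^{2s}d\xi\bigg)^{\frac12}.
\]
In case (b), these bounds are comparable to $\kappa$ and
$\kappa^3(\log k)^{1/2}$, and we take $\kappa=(\log k)^{-1/12}$. In case (c), we
take $\kappa=k^{-\theta}$ with
\[
\max(0,s-s_{\rm crit})<\theta<\frac{\beta-2}6,
\]
which is possible because $\beta>2$ and $s<\frac{1-2\beta}6$. In both cases, the
first bound tends to $0$ and the second to $\infty$ as $k\to\infty$, while
$ck^{-\beta}\to0$.
\end{proof}

\end{document}
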